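\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\ra}{\rightarrow}

\title[Supersingular $K3$ surfaces in families]{Inseparable isogenies and unirationality for the generic family of supersingular $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_1$ be the superspecial $K3$ surface in characteristic $p\geq 5$. For every Artin invariant $\sigma$, including $\sigma=10$, we show that the generic supersingular $K3$ surface spreads out to a family whose $n$-th fiber power is purely inseparably birational to $X_1^n\times\A^{\sigma-1}$, for all $n$.

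It follows that moduli spaces of $n$-pointed supersingular $K3$ surfaces are unirational, whatever the degree and the number of points. These statements are versions, for total spaces, of conjectures of Rudakov--Shafarevich and Artin. The conjectures for individual surfaces are not settled here.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

One approach to the Tate conjecture for a $K3$ surface is to twist the surface by Brauer classes and study all the twists at once. It goes back to Artin and Swinnerton-Dyer \cite{ASD}, and was developed in \cite{LMS} and by Charles in \cite{Charles}. There the classes have order prime to the characteristic $p$, and what matters is that the twists form a bounded family. On a supersingular $K3$ surface, the Brauer group is killed by $p$ and the twists move continuously. This paper determines the function field of their total space, up to inseparable extensions.

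Throughout, $k$ is an algebraically closed field of characteristic $p\geq 5$. A $K3$ surface is \emph{supersingular} if its geometric Picard number is $22$. By the Tate conjecture, this is equivalent to having infinite height. The N\'eron--Severi lattice then has discriminant $-p^{2\sigma}$, where $1\leq\sigma\leq 10$ is the \emph{Artin invariant}. Surfaces of Artin invariant $\sigma$ depend on $\sigma-1$ moduli. There is only one with $\sigma=1$, the \emph{superspecial} surface $X_1$, which is the Kummer surface of the square of a supersingular elliptic curve \cite{Ogus79}.

Two classical problems concern the birational geometry of these surfaces. Artin \cite{Artin} asked whether they are all unirational. Rudakov and Shafarevich asked whether any two of them are related by a purely inseparable isogeny; see the introduction of \cite{Liedtke}. Shioda \cite{Shioda} proved that supersingular Kummer surfaces are unirational, so the second statement implies the first.

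Liedtke \cite{Liedtke} proposed to prove both by induction on $\sigma$, using twists of elliptic fibrations. His argument needs purely inseparable multisections, and Bragg and Lieblich showed that these do not exist in general \cite{BL22}. Recently, Zou \cite{Zou} proved unirationality for $\sigma\leq 9$, and for those surfaces with $\sigma=10$ that carry an elliptic fibration with supersingular generic fiber. The general surface with $\sigma=10$ is not covered.

\bigskip

We prove that both statements hold, for every $\sigma$, when the surfaces are replaced by the total space of their generic family, or by any of its fiber powers. Write $F^{\pf}$ for the perfect closure of a field $F$. Two varieties $V$ and $V'$ over $k$ are \emph{purely inseparably birational} if $k(V)^{\pf}$ and $k(V')^{\pf}$ are isomorphic over $k$. The meaning of the word ``generic'' below is made precise in Definition \ref{def:generic}.

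\begin{theorem}\label{thm:main}
Let $1\leq\sigma\leq 10$. There exist a dense open subset $S$ of $\A^{\sigma-1}_k$ and a smooth projective family of $K3$ surfaces $\mathcal X\ra S$ with the following properties.
\begin{enumerate}[(i)]
\item The geometric generic fiber is a generic supersingular $K3$ surface of Artin invariant $\sigma$, and the Galois group of $k(S)$ acts trivially on its N\'eron--Severi group.
\item For every $n\geq 1$, the $n$-fold fiber product $\mathcal X\times_S\cdots\times_S\mathcal X$ is purely inseparably birational to $X_1^n\times\A^{\sigma-1}$.
\end{enumerate}
\end{theorem}

For $\sigma=2$, this can be seen from inseparable isogenies of abelian surfaces. As far as we know, it is new for $\sigma\geq 3$, even when $n=1$.

\begin{corollary}\label{cor:unirational}
All the fiber powers of $\mathcal X\ra S$ are unirational. If $p\not\equiv 1\pmod{12}$, they are purely inseparably birational to affine spaces.
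\end{corollary}

\begin{corollary}\label{cor:moduli}
Let $Z$ be an irreducible subvariety of dimension $\sigma-1$ of the coarse moduli space over $k$ of polarized $K3$ surfaces of some degree. Assume that its generic point corresponds to a supersingular surface of Artin invariant $\sigma$. Then, for every $n$, the moduli space $Z_n$ of polarized surfaces in $Z$ with $n$ marked points is unirational.
\end{corollary}

Taking $\sigma=10$, this applies to the nine-dimensional components of the supersingular locus with generic Artin invariant $10$. The point of these statements is that $n$ is arbitrary. In characteristic zero, a family of $K3$ surfaces can easily have a rational total space, but the moduli space of $n$-pointed $K3$ surfaces of fixed degree has positive Kodaira dimension for large $n$; see \cite{Ma}.

We should say plainly what is not proved. The isomorphism in Theorem \ref{thm:main} (ii) is not claimed to respect the projections to $\A^{\sigma-1}$, and we do not show that a single new $K3$ surface is unirational. Artin's conjecture for $\sigma=10$ remains open.

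\bigskip

The induction on $\sigma$ is that of \cite{Liedtke}. The one-parameter family of twists is due to Artin \cite{Artin} and was studied in detail by Bragg and Lieblich \cite{BL18}. Multiplication by $p$ on these twists is also the starting point of \cite{Zou}.

What we add is the following observation. The twists of an elliptic curve $E$ are split by an Artin--Schreier cover of the parameter line. This cover varies with the point of the base of the elliptic fibration, so it does not trivialize the family. But it is \emph{additive}, hence is itself an affine line, and a fiber product of independent such covers is again an affine line. The total space is therefore ruled over a variety inseparably isogenous to the untwisted one. Groups of the form $(E\times\Ga)/P$, with $P$ finite, which appear in the proof, are familiar from work of Raynaud and Totaro on pseudo-abelian varieties \cite{Totaro}.

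Section 2 carries this out for an arbitrary elliptic curve over a function field. Section 3 applies it to supersingular $K3$ surfaces over a perfect field, and checks that the construction can be repeated without extending the field. Section 4 contains the proofs of the statements above.

\subsection{A preliminary result}

We will need elliptic fibrations whose component groups have order prime to $p$.

\begin{proposition}\label{prop:fibration}
Let $K$ be a perfect field containing $k$, and let $J$ be a supersingular $K3$ surface over $K$ of Artin invariant $\sigma\leq 9$. Assume that $\Gal(\overline K/K)$ acts trivially on $\NS(J_{\overline K})$. Then there is an elliptic fibration $J\ra B$ with a section, defined over $K$, whose reducible geometric fibers are of type $I_2$, $I_3$, $I_4$, $III$, $IV$ or $I_0^*$.
\end{proposition}

\begin{proof}
Let $U$ be the hyperbolic plane. The Kummer surface $X_1$ has an elliptic fibration with a section whose singular fibers are four fibers of type $I_0^*$. Thus $\NS(X_1)=U\oplus\Lambda_1$, where $\Lambda_1$ is negative definite of rank $20$, with discriminant group $(\Z/p)^2$ and root system $4D_4$.

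Suppose that $\Lambda_i\subset\Lambda_1$ is a sublattice of finite index with discriminant group $(\Z/p)^{2i}$, and that $i\leq 8$. The unimodular part of $\Lambda_i\otimes\Z_p$ has rank $20-2i\geq 4$, so it splits off a hyperbolic plane with isotropic basis $e,e'$. Set
$$\Lambda_{i+1}=\{x\in\Lambda_i \mid x.e\equiv 0 \bmod p\}.$$
Over $\Z_p$, this replaces $e'$ by $pe'$, so $\Lambda_{i+1}$ has discriminant group $(\Z/p)^{2i+2}$.

By \cite[\S1]{RS}, an even lattice of signature $(1,21)$ with discriminant group $(\Z/p)^{2\sigma}$ is unique up to isometry. Hence $\NS(J_{\overline K})\simeq U\oplus\Lambda_\sigma$. After a change of sign and reflections in roots, the summand $U$ is spanned by the fiber and a section of an elliptic fibration. The root lattices of the reducible fibers are the irreducible components of the root system of $\Lambda_\sigma$; see \cite[Chapters 11 and 14]{Huybrechts}. These components embed in $D_4$, so they are $A_1$, $A_2$, $A_3$ or $D_4$. This gives the list of fibers.

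The class of the fiber is Galois-invariant, so the fibration descends to a morphism $J\ra B$, with $B$ a smooth conic over $K$. The section is the only effective divisor in its class, so it descends too.
\end{proof}

\section{Additive families of curves of genus one}

\subsection{Additive cohomology classes}

Write $\wp(y)=y^p-y$. The following lemma is a form of the classical description of the extensions of $\Ga$ by $\Z/p$.

\begin{lemma}\label{lem:AS}
Let $F$ be an algebraically closed field of characteristic $p$, and let $f\in F(t)$. Assume that
$$g=f(t+s)-f(t)-f(s)$$
belongs to $\wp(F(t,s))$. Then there is a unique $\gamma\in F$ such that $f-\gamma t\in\wp(F(t))$.
\end{lemma}

\begin{proof}
Every pole of an element of the image of $\wp$ has order divisible by $p$. This gives uniqueness.

After changing $f$ by an element of $\wp(F(t))$, we can assume that its partial fraction expansion involves only terms $t^m$ and $(t-b)^{-m}$ with $m>0$ prime to $p$. If $f$ had a pole at $b\in F$, then $g$ would have a pole of order prime to $p$ along the line $t=b$. So $f$ is a polynomial. If its degree $m$ were at least $2$, with leading coefficient $a$, then $g$ would have degree $m$, since the coefficient of $t^{m-1}s$ in $g$ is $ma\neq 0$. Then $g$ would have a pole of order prime to $p$ along the line at infinity. Hence $f=\gamma t$.
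\end{proof}

Let $L$ be a perfect field of characteristic $p$, and let $E$ be an elliptic curve over $L$. Let $P=E[p]_{\mathrm{red}}$. This is an \'etale subgroup scheme of order $1$ or $p$. Given a class $c$ in the Galois cohomology of $L(t)^{\pf}$, and an element $x$ of a perfect extension of $L$ that is transcendental over $L$, we write $c(x)$ for the image of $c$ under the $L$-embedding $t\mapsto x$.

\begin{definition}
A class $c\in H^1(L(t)^{\pf},E)$ is \emph{additive} if $c(t+s)=c(t)+c(s)$ in $H^1(L(t,s)^{\pf},E)$.
\end{definition}

For $\delta\in L^*$, consider the \'etale isogeny
$$\theta_\delta:\Ga\ra\Ga,\qquad z\mapsto\delta z^p-z.$$

\begin{proposition}\label{prop:additive}
Let $c\in H^1(L(t)^{\pf},E)$ be a nonzero additive class with $pc=0$. Then there exist $\delta\in L^*$ and an isomorphism $\ker\theta_\delta\simeq P$ such that $c$ is the image of the class of the $P$-torsor $\theta_\delta^{-1}(t)$.
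\end{proposition}

\begin{proof}
For any perfect extension $M$ of $L$, multiplication by $p$ on $E(\overline M)$ gives an exact sequence
$$E(M)\ra H^1(M,P)\ra H^1(M,E)[p]\ra 0.$$
Thus $P$ has order $p$, and $c$ lifts to a class $\tilde c\in H^1(L(t)^{\pf},P)$. The class $\tilde c(t+s)-\tilde c(t)-\tilde c(s)$ comes from a point of $E(L(t,s)^{\pf})$. A rational map from an affine space to a curve of genus one is constant, so this point lies in $E(L)$. The class therefore vanishes over $\overline L(t,s)^{\pf}$.

Let $e$ be a generator of $P(\overline L)$, and let $\chi$ be the character giving the action of $\Gal(\overline L/L)$ on $e$. Galois cohomology with finite coefficients is unchanged by purely inseparable extensions, so
$$H^1(\overline L(t)^{\pf},P)=\big(\overline L(t)/\wp(\overline L(t))\big)\otimes_{\F_p} P(\overline L).$$
By Lemma \ref{lem:AS}, the restriction of $\tilde c$ to this group is $\gamma t\otimes e$ for a unique $\gamma\in\overline L$. This restriction is Galois-invariant, so $g(\gamma)=\chi(g)^{-1}\gamma$ for all $g\in\Gal(\overline L/L)$.

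If $\gamma=0$, set $w=0$. Otherwise, set $\delta=\gamma^{p-1}$, which lies in $L^*$. The kernel of $\theta_\delta$ is $\F_p\gamma^{-1}$, and $\gamma^{-1}\mapsto e$ identifies it with $P$ over $L$. Let $w$ be the class of $\theta_\delta^{-1}(t)$. The substitution $y=\gamma z$ turns the equation $\theta_\delta(z)=t$ into $\wp(y)=\gamma t$.

In both cases, $\tilde c-w$ vanishes over $\overline L(t)^{\pf}$, so it comes from $H^1(L,P)$. Hence $c$ differs from the image of $w$ by a class $c_0$ coming from $H^1(L,E)$. Since $\theta_\delta$ is a homomorphism, the image of $w$ is additive, and so is $c_0$. This means that $c_0=2c_0$ over $L(t,s)^{\pf}$. A torsor representing $c_0$ thus has a point over $L(t,s)^{\pf}$. As above, this point is defined over $L$, so $c_0=0$. Since $c\neq 0$, we have $\gamma\neq 0$, and the result follows.
\end{proof}

\subsection{Fiber powers}

Let $K$ be a perfect field of characteristic $p$, and let $B$ be a smooth geometrically connected curve over $K$. Let $J\ra B$ be a surface whose generic fiber is an elliptic curve $E$. If $M$ is an extension of $K$, we write $M(B)$ for the function field of $B_M$.

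\begin{theorem}\label{thm:powers}
Suppose given, for every perfect extension $M$ of $K$, a homomorphism
$$c_M:(M,+)\ra H^1(M(B),E),$$
compatible with $K$-embeddings of fields. Then there is a nonzero additive polynomial $a\in K[t]$ with the following property. Let $M=K(t)^{\pf}$, and let $X\ra B_M$ be a surface over $M$ whose generic fiber is the torsor $c_M(a(t))$. Then for all $n\geq 1$ there is an isomorphism of $K$-algebras
$$M(X^n)^{\pf}\simeq\big(K(J^n)(z)\big)^{\pf},$$
where $z$ is an indeterminate, and the powers $X^n$ and $J^n$ are taken over $M$ and $K$ respectively.
\end{theorem}

\begin{proof}
Let $L=K(B)^{\pf}$, so that $M(B)^{\pf}=L(t)^{\pf}$. Let $c$ be the image of $c_M(t)$ in $H^1(L(t)^{\pf},E)$. It is killed by $p$. It is additive, because $c_{K(t,s)^{\pf}}$ is a homomorphism compatible with the three embeddings $t\mapsto t$, $t\mapsto s$ and $t\mapsto t+s$. If $c\neq 0$, let $\delta\in L^*$ be given by Proposition \ref{prop:additive}.

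Let $L_n=K(B^n)^{\pf}$. The $n$ projections give embeddings $L\ra L_n$. Write $E_i$, $P_i$ and $\delta_i$ for the objects over $L_n$ obtained from $E$, $P$ and $\delta$ through the $i$-th one, and put
$$A=E_1\times\cdots\times E_n,\qquad Q=P_1\times\cdots\times P_n.$$
Then $L_n(A)^{\pf}=K(J^n)^{\pf}$. Similarly, the generic fiber of $X^n\ra B_M^n$ gives an $A$-torsor $T$ over $L_n(t)^{\pf}$, and $M(X^n)^{\pf}$ is the perfect closure of the function field of $T$.

If $c=0$, take $a(t)=t$. If $c\neq 0$ and $\delta\in K$, take $a(t)=\theta_\delta(t)$. In both cases $c(a(t))=0$. So $T$ is trivial, and the result holds with $z=t$.

\bigskip

In the remaining case, $c\neq 0$ and $\delta\notin K$. Take $a(t)=t$. Since $K$ is algebraically closed in $L$, the element $\delta$ is transcendental over $K$. Hence $\delta_1,\ldots,\delta_n$ are algebraically independent over $K$. Consider the subgroup scheme
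$$W=\{(z_1,\ldots,z_n)\in\Ga^n \mid \theta_{\delta_1}(z_1)=\cdots=\theta_{\delta_n}(z_n)\}$$
over $L_n$. The common value of the $\theta_{\delta_i}(z_i)$ defines a finite \'etale homomorphism $W\ra\Ga$ with kernel $Q$.

Choose $\gamma_i\in\overline{L_n}$ with $\gamma_i^{p-1}=\delta_i$. Over $\overline{L_n}$, the cover $W\ra\Ga$ is given by the equations $\wp(y_i)=\gamma_it$. The $\gamma_i$ are algebraically independent over $K$, hence linearly independent over $\F_p$. So the classes of the $\gamma_it$ modulo $\wp(\overline{L_n}(t))$ are linearly independent, and $W$ is geometrically connected. Thus $W$ is a smooth connected unipotent group of dimension one over the perfect field $L_n$. It follows that $W\simeq\Ga$.

Now let
$$G=(A\times W)/Q,$$
where $Q$ is embedded by $q\mapsto(q,-q)$. This is a smooth connected group over $L_n$. We compute its function field using the two projections
$$W/Q=\Ga\longleftarrow G\longrightarrow A/Q.$$

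By Proposition \ref{prop:additive}, the generic fiber of the first projection becomes isomorphic to $T$ over $L_n(t)^{\pf}$. Hence
$$M(X^n)^{\pf}\simeq L_n(G)^{\pf}.$$
The second projection is a torsor under $W\simeq\Ga$, so it is trivial at the generic point, and
$$L_n(G)\simeq L_n(A/Q)(z).$$
Finally, $Q=A[p]_{\mathrm{red}}$. Multiplication by $p$ therefore factors as $A\ra A/Q\ra A$, and the second isogeny has infinitesimal kernel. So $L_n(A/Q)$ is a purely inseparable extension of a copy of $L_n(A)$. This gives
$$L_n(G)^{\pf}\simeq\big(L_n(A)(z)\big)^{\pf}=\big(K(J^n)(z)\big)^{\pf}.\qedhere$$
\end{proof}

\begin{remark}
The last step needs $Q$ to be the whole reduced $p$-torsion of $A$. If the covers $\theta_{\delta_i}$ were dependent, the quotient of $A$ appearing in the argument would not in general be inseparably isogenous to $A$. This is why the case $\delta\in K$ is handled by a change of parameter.
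\end{remark}

\section{Twisting supersingular $K3$ surfaces}

In this section, $K$ and $J\ra B$ are as in Proposition \ref{prop:fibration}, and $E$ is the generic fiber of $J\ra B$. Let $f:J\ra\mathrm{Spec}\,K$ be the structure morphism.

\subsection{The family of twists}

We use two known results.

\begin{enumerate}[(A)]
\item The fppf sheaf $R^2f_*\mu_p$ is represented by a group scheme of finite type over $K$, whose identity component $\mathbf U$ is geometrically isomorphic to $\Ga$. For any algebraically closed extension $\Omega$ of $K$, the natural map $\mathbf U(\Omega)\ra\Br(J_\Omega)$ is surjective with finite kernel. This goes back to \cite{Artin}; see \cite[Section 2, in particular Theorem 2.2.6]{BL18}.
\item For $\Omega$ as above, the natural map $\Br(J_\Omega)\ra H^1(\Omega(B),E)$ is an isomorphism onto the Tate--Shafarevich group. The minimal regular model of a torsor of order $m$ in this group is a $K3$ surface which is isomorphic to $J_\Omega$ locally for the \'etale topology on $B_\Omega$. It has the same Picard number as $J_\Omega$, and the discriminant of its N\'eron--Severi group is $m^2$ times that of $J_\Omega$. See \cite[Chapter 11, Sections 4 and 5]{Huybrechts}, and \cite[Section 2]{Zou} for the supersingular case.
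\end{enumerate}

Since $K$ is perfect, we can fix an isomorphism $\mathbf U\simeq\Ga$ over $K$. Let $M$ be a perfect extension of $K$. The Kummer sequence gives $H^i(M,\mu_p)=0$ for $i>0$. Moreover $f_*\mu_p=\mu_p$ and $R^1f_*\mu_p=0$. The Leray spectral sequence therefore identifies $(R^2f_*\mu_p)(M)$ with $H^2(J_M,\mu_p)$. We define $c_M$ as the composition
$$M=\mathbf U(M)\ra H^2(J_M,\mu_p)\ra\Br(J_M)\ra\Br(E_{M(B)})\ra H^1(M(B),E).$$
The last map comes from the Hochschild--Serre spectral sequence, using the vanishing of the Brauer group of a smooth projective curve over a separably closed field. The homomorphisms $c_M$ are compatible with $K$-embeddings. By (A) and (B), if $M$ is algebraically closed, then $c_M$ has finite kernel and takes its values in the Tate--Shafarevich group.

From now on, $M=K(t)^{\pf}$, the polynomial $a$ is given by Theorem \ref{thm:powers}, and $C$ is the torsor with class $c_M(a(t))$. Let $X\ra B_M$ be the minimal regular model of $C$. Since $M$ is perfect, $X$ is smooth over $M$, and $X_{\overline M}$ is the minimal regular model of $C_{\overline M(B)}$.

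\begin{proposition}\label{prop:twist}
The surface $X$ is a supersingular $K3$ surface of Artin invariant $\sigma+1$.
\end{proposition}

\begin{proof}
The kernel of $c_{\overline M}$ is finite and stable under $\mathrm{Aut}(\overline M/K)$, so it consists of elements algebraic over $K$. Since $a(t)$ is transcendental, $c_{\overline M}(a(t))$ has order $p$. The result follows from (B).
\end{proof}

\subsection{Divisor classes on the twist}

To repeat the construction over the same field, we need the next result. A similar descent for rational multisections appears in \cite{Zou}.

\begin{proposition}\label{prop:Galois}
The group $\Gamma=\Gal(\overline M/M)$ acts trivially on $\NS(X_{\overline M})$.
\end{proposition}

\begin{proof}
The group $\NS(X_{\overline M})$ is torsion-free, and $\Gamma$ acts through a finite quotient. So it is enough to show that $\Gamma$ acts trivially on the graded pieces of a filtration of $\NS(X_{\overline M})\otimes\Q$.

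The quotient by the span of the vertical curves is $\mathrm{Pic}(C_{\overline M(B)})\otimes\Q$. The degree of a divisor on $C$ is invariant, and the kernel of the degree embeds in $E(\overline M(B))\otimes\Q$. A point of $E(\overline M(B))$ is a section of $J_{\overline M}\ra B_{\overline M}$, and is determined by its class in $\NS(J_{\overline M})=\NS(J_{\overline K})$. It is therefore fixed by $\Gamma$.

It remains to consider the components of the reducible fibers. The components of the reducible fibers of $J$ are determined by their classes, so they are defined over $K$. In particular these fibers lie over $K$-points of $B$. By (B), the reducible fibers of $X$ lie over the same points and have the same types. Let $v$ be such a point, and let $F_v$ be the fraction field of the henselization of $B_{\overline M}$ at $v$. Let $E^0\subset E(F_v)$ be the subgroup of points that meet the identity component. By Proposition \ref{prop:fibration}, the group $\Phi_v=E(F_v)/E^0$ has order at most $4$.

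The components of multiplicity one of the fiber $J_v$ are parametrized by $\Phi_v$. By (B), those of $X_v$ are parametrized by the $\Phi_v$-torsor $C(F_v)/E^0$. Since the class of $C$ is killed by $p$, there is a morphism $\varphi:C\ra E$ over $M(B)$ such that $\varphi(x+e)=\varphi(x)+pe$. It induces a $\Gamma$-equivariant map
$$C(F_v)/E^0\ra\Phi_v,$$
which is bijective because $p$ is prime to the order of $\Phi_v$. Hence $\Gamma$ fixes each component of $X_v$ of multiplicity one. A fiber of one of the listed types has at most one other component, which is then fixed as well.
\end{proof}

\subsection{Variation in moduli}

Fix an algebraically closed extension $\Omega$ of $k$ of uncountable transcendence degree. If $V$ is a variety over an extension $F$ of $k$, and $\tau:F\ra\Omega$ is a $k$-embedding, we write $V_\tau$ for the base change of $V$ along $\tau$.

\begin{definition}
A $K3$ surface $V$ over $F$ has \emph{maximal variation} if, for every $K3$ surface $Y$ over $\Omega$, there are at most countably many $k$-embeddings $\tau:F\ra\Omega$ with $V_\tau\simeq Y$.
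\end{definition}

\begin{proposition}\label{prop:variation}
If $J$ has maximal variation over $K$, then $X$ has maximal variation over $M$.
\end{proposition}

\begin{proof}
Fix $Y$. An embedding $\tau:M\ra\Omega$ is determined by its restriction $\rho$ to $K$ and by $\tau(t)$. Suppose that $X_\tau\simeq Y$. Then $J_\rho$ is the Jacobian surface of a genus one fibration on $Y$. Since $\NS(Y)$ is countable, there are only countably many such fibrations. By hypothesis, there are then only countably many possibilities for $\rho$.

Now fix $\rho$. The class $c_\Omega(a(\tau(t)))$ is determined by a genus one fibration on $Y$ together with an isomorphism of its Jacobian fibration with $J_\rho\ra B_\rho$. The automorphism group of a $K3$ surface is countable, so there are countably many possibilities for this class. Since $c_\Omega\circ a$ has finite kernel, the same is true of $\tau(t)$.
\end{proof}

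\section{The generic supersingular $K3$ surface}

\subsection{Ogus's invariants}

Let $Y$ be a supersingular $K3$ surface of Artin invariant $\sigma$ over an algebraically closed extension $F$ of $k$. Ogus attaches to the crystalline cohomology of $Y$ a tuple $(b_1,\ldots,b_{\sigma-1})\in F^{\sigma-1}$ \cite[Theorems 3.20 and 3.21]{Ogus79}. It is well defined up to a diagonal action of the roots of unity of order dividing $p^\sigma+1$, and is compatible with extensions of $F$. It determines the $K3$ crystal of $Y$. By the crystalline Torelli theorem \cite[Theorem I]{Ogus83}, two surfaces with the same invariants are isomorphic.

\begin{definition}\label{def:generic}
The surface $Y$ is \emph{generic} if $b_1,\ldots,b_{\sigma-1}$ are algebraically independent over $k$.
\end{definition}

Suppose that $Y$ is generic and that $F$ has transcendence degree $\sigma-1$ over $k$. Then $F$ is an algebraic closure of $k(b_1,\ldots,b_{\sigma-1})$. By the Torelli theorem, every generic surface of Artin invariant $\sigma$ over an algebraically closed extension $F'$ of $k$ is the base change of $Y$ along some $k$-embedding $F\ra F'$. In this sense there is only one generic surface for each $\sigma$.

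\begin{lemma}\label{lem:generic}
Let $F$ be an extension of $k$ of transcendence degree $\sigma-1$. Let $V$ be a supersingular $K3$ surface over $F$ of Artin invariant $\sigma$. If $V$ has maximal variation, then $V_{\overline F}$ is generic.
\end{lemma}

\begin{proof}
Otherwise, some element of $F$ is transcendental over the field $F_0\subset\overline F$ generated over $k$ by the invariants of $V_{\overline F}$. A fixed $k$-embedding $F_0\ra\Omega$ then has uncountably many extensions to $\overline F$ whose restrictions to $F$ are pairwise distinct. The corresponding base changes of $V$ all have the same invariants, so they are isomorphic. This is a contradiction.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K_\sigma=k(t_1,\ldots,t_{\sigma-1})^{\pf}$. We construct, by induction on $\sigma$, a supersingular $K3$ surface $X_\sigma$ over $K_\sigma$ of Artin invariant $\sigma$ such that
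\begin{enumerate}[(a)]
\item the Galois action on its geometric N\'eron--Severi group is trivial;
\item it has maximal variation;
\item $K_\sigma(X_\sigma^n)^{\pf}\simeq k(X_1^n\times\A^{\sigma-1})^{\pf}$ over $k$, for all $n\geq 1$.
\end{enumerate}
For $\sigma=1$, the superspecial surface has these properties.

Suppose that $X_\sigma$ has been constructed and that $\sigma\leq 9$. By (a), we can apply Section 3 with $K=K_\sigma$ and $J=X_\sigma$. This gives a surface $X_{\sigma+1}$ over $K_\sigma(t_\sigma)^{\pf}=K_{\sigma+1}$. By Proposition \ref{prop:twist}, it is a supersingular $K3$ surface of Artin invariant $\sigma+1$. It satisfies (a) by Proposition \ref{prop:Galois}, and (b) by Proposition \ref{prop:variation}. By Theorem \ref{thm:powers} and the induction hypothesis,
$$K_{\sigma+1}(X_{\sigma+1}^n)^{\pf}\simeq\big(K_\sigma(X_\sigma^n)(z)\big)^{\pf}\simeq k(X_1^n\times\A^{\sigma})^{\pf},$$
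which is (c).

For $e$ large enough, $X_\sigma$ descends to $k(t_1^{1/p^e},\ldots,t_{\sigma-1}^{1/p^e})$. This is the function field of an affine space, so $X_\sigma$ spreads out to a smooth projective family $\mathcal X\ra S$ over a dense open subset of $\A^{\sigma-1}$. Statement (i) follows from (a), (b) and Lemma \ref{lem:generic}. Statement (ii) is (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unirational}]
The surface $X_1$ is unirational by \cite{Shioda}. By Theorem \ref{thm:main}, the function field of a fiber power of $\mathcal X\ra S$ therefore embeds in $k(x_1,\ldots,x_m)^{\pf}$ for some $m$. Being finitely generated, it lies in $k(x_1^{1/p^e},\ldots,x_m^{1/p^e})$ for some $e$. This proves the first statement.

If $p\not\equiv 1\pmod{12}$, Katsura and Sch\"utt \cite{KS} show that every supersingular Kummer surface is a Zariski surface, so that it is the image of $\mathbb P^2$ by a purely inseparable rational map. Applied to $X_1$, this gives the second statement.
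\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moduli}]
The generic point of $Z$ corresponds to a polarized surface $(Y,H)$ over a finite extension $F$ of $k(Z)$. A $K3$ surface has only countably many polarizations, so $Y$ has maximal variation. By Lemma \ref{lem:generic}, $Y_{\overline F}$ is generic. Hence there is a $k$-isomorphism $\overline{k(S)}\simeq\overline F$ that identifies $Y_{\overline F}$ with the geometric generic fiber of $\mathcal X\ra S$.

Under this identification, the class of $H$ is Galois-invariant by Theorem \ref{thm:main} (i). It therefore defines a polarization of the generic fiber of $\mathcal X\ra S$, that is, an ample section of its Picard scheme. The resulting rational map from $S$ to the moduli space dominates $Z$. The $n$ tautological sections then give a dominant rational map from the $n$-th fiber power of $\mathcal X\ra S$ to $Z_n$. We conclude by Corollary \ref{cor:unirational}.
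\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:powers} shows what separates these results from the conjectures for individual surfaces. If $c=0$ or $\delta\in K$, the twists are themselves purely inseparably birational to $J$, as in the strategy of \cite{Liedtke}. By \cite{BL22}, one cannot expect to be in this case in general. Otherwise, the rational curves we construct are the cosets of $W$ in $G$. They map onto the parameter line, so none of them lies in a single $K3$ surface of the family.
\end{remark}

\end{document}
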